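# A short proof of the Ax–Kochen–Ershov theorem for separably tame valued fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anscombe proved resplendent Ax–Kochen–Ershov principles for separably tame valued fields of equal characteristic and arbitrary degree of imperfection. The known proofs, even for perfect fields, rest on two deep theorems of Kuhlmann: generalized stability and henselian rationality. We give a short and complete proof that assumes neither. The first is replaced by one application of the Tsen–Lang dimension count. The second is replaced by a change of base field inside an elementary extension.

## 1. The theorem

All valued fields have equal characteristic, and $p$ is the characteristic exponent. We write $vK$, $Kv$, $O_K$, $K^h$ and $\tilde K$ for the value group, residue field, valuation ring, henselization and perfect hull of $K$. Let $e(K)\in\mathbb N\cup\{\infty\}$ be the size of a $p$-basis of $K$. In characteristic $0$, $p$-bases are empty.

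A valued field is *separably tame* if it is henselian and separably defectless, its residue field is perfect, and its value group is $p$-divisible. It is *tame* if it is also perfect. For henselian $K$, separably defectless means that $[N:K]=(vN:vK)[Nv:Kv]$ for every finite separable extension $N/K$.

The language $\mathcal L$ has sorts for the field, the residue field and the value group, with the valuation and the residue map $\operatorname{res}$, extended by $0$ outside $O_K$. The last two sorts may carry arbitrary extra structure, in languages $\mathcal L_k$ and $\mathcal L_\Gamma$. The field sort carries the *lambda functions*. For a finite $p$-independent tuple $b$ and $a\in K^p(b)$, these are defined by
$$a=\sum_I b^I\lambda_I(a,b)^p,$$
where $I$ runs over the multi-indices with entries less than $p$. In all other cases they are $0$.

Write $M\Rrightarrow_A N$ if every existential sentence with parameters in $A$ that holds in $M$ also holds in $N$.

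**Theorem A.** *Let $K_1,K_2$ be $\mathcal L$-structures expanding separably tame fields. Let $K_0$ be a common valued subfield that is separably defectless and has perfect residue field. Suppose that $K_1/K_0$ and $K_2/K_0$ are separable and that $vK_1/vK_0$ is torsion-free. Then, in the languages $\mathcal L$, $\mathcal L_k$ and $\mathcal L_\Gamma$:*

**(I)** *$K_1\Rrightarrow_{K_0}K_2$ if and only if $K_1v\Rrightarrow_{K_0v}K_2v$, $\ vK_1\Rrightarrow_{vK_0}vK_2$ and $e(K_1)\le e(K_2)$.*

**(II)** *$K_1\equiv_{K_0}K_2$ if and only if $K_1v\equiv_{K_0v}K_2v$, $\ vK_1\equiv_{vK_0}vK_2$ and $e(K_1)=e(K_2)$.*

**Corollary B.** *Let $K_1,K_2$ be $\mathcal L$-structures expanding separably tame fields, and let $\square\in\{\equiv,\equiv_\exists,\preceq,\preceq_\exists\}$. In the last two cases assume that $K_1$ is an $\mathcal L$-substructure of $K_2$. Then $K_1\,\square\,K_2$ if and only if $K_1v\,\square\,K_2v$, $\ vK_1\,\square\,vK_2$ and $e(K_1)=e(K_2)$.*

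Theorem A contains Anscombe's main theorem [A, Theorem 4.22]. There $K_0$ is a defectless $\mathcal L$-substructure, $vK_1/vK_0$ is torsion-free, and $K_0v$ is relatively algebraically closed in $K_1v$. So $K_0v$ is perfect, and the extensions $K_i/K_0$ are separable by (F5) below. Her invariant $\mathfrak{Imp}(K_i/K_0)$ is $e(K_i)-e(K_0)$ if $e(K_i)$ is finite, and $\infty$ otherwise. Comparing these invariants is therefore the same as comparing the $e(K_i)$. Corollary B is [A, Theorem 4.24], which includes [A, Theorem 1.5].

### Previous work

Characteristic $0$ is due to Ax–Kochen and Ershov. Kuhlmann [K16] treated tame fields, Kuhlmann and Pal [KP] treated finite $e$, and Anscombe [A] treated the general case by adapting their embedding arguments. All three papers rely on the following results:

* the generalized stability theorem [K10], through [KK, Theorem 3.4];
* the henselian rationality theorem [K19], whose proof uses [KV];
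* Kaplansky's theory of pseudo-Cauchy sequences.

The first two have since been reproved, in [DHLY, Appendix] and [DL] respectively, using the Hrushovski–Loeser theory of stable completions.

### What is new

The contribution is the proof. It uses none of those three results and no earlier Ax–Kochen–Ershov theorem. Its inputs are the classical facts in §2, basic field theory and basic model theory. To my knowledge, the following two steps are new.

1. **Lemma 5.** The case of the stability theorem that we need follows from the existence of a zero of one form of degree $p$ in $p^n+1$ variables. No reduction to rank one or to transcendence degree one is needed.
2. **Proposition 7.** An immediate function field in one variable over a tame field $K$ becomes an Abhyankar extension of a suitable tame field $K'$ with $K\subseteq K'\subseteq K^*$, where $K\preceq K^*$. The immediate case thus follows from the Abhyankar case.

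The other ideas are known, and we prove what we use. The division into an Abhyankar part and an immediate part, and the statements of Lemmas 2 and 3, are Kuhlmann's [K16]. Lemma 6 follows [KK] and [K16, Lemma 5.6]. Artin–Schreier normal forms are also the strategy of [K10], and additive polynomials like the one in Lemma 5 appear in [K01]. Perturbing elements to make them $p$-independent occurs in [KP] and is the "wiggling" of [A], where van der Schaaf and Soto Moreno are also credited.

## 2. Classical facts

For (F1)–(F3) see [En] and [EP]. For (F4) see [M, §26].

**(F1) Standard families.** Let $A\subseteq B$ be valued fields. Suppose that $s_i\in B^\times$ have distinct values modulo $vA$, and that $t_j\in O_B$ have residues linearly independent over $Av$. We call the family $(b_l)$ of all products $s_it_j$ *standard over $A$*. This condition involves $A$ only through $vA$ and $Av$. A standard family satisfies
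$$v\Big(\sum a_lb_l\Big)=\min_l v(a_lb_l)\qquad(a_l\in A).$$
There is one that contains $1$ and has $(vB:vA)[Bv:Av]$ members.

Suppose that the values of $x=(x_i)$ are $\mathbb Z$-independent modulo $vA$, and the residues $\bar y$ of $y=(y_j)$ are algebraically independent over $Av$. We call $(x,y)$ an *Abhyankar family* over $A$. Its monomials are standard over $A$. So it is algebraically independent, and $A(x,y)$ has value group $vA\oplus\bigoplus\mathbb Z\,vx_i$ and residue field $Av(\bar y)$.

**(F2) Henselian fields.** The henselization $A^h$ is an immediate separable algebraic extension of $A$. It embeds uniquely over $A$ into every henselian extension of $A$. If $A$ is separably defectless, so is $A^h$ [En, (18.2)].

Nontrivially valued henselian fields satisfy the implicit function theorem [PZ, (7.4)]. That is, let $P(X,Y)$ be a polynomial, with $X$ a tuple, such that $P(a,b)=0\ne\partial_YP(a,b)$. For every neighbourhood $W$ of $(a,b)$, each $a'$ close enough to $a$ extends to a zero $(a',b')\in W$ of $P$.

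**(F3) The ramification field.** For henselian $A$, let $A^r$ be the fixed field of
$$\{\tau\in\operatorname{Gal}(A^{\rm sep}/A): v(\tau a-a)>va\text{ for all }a\neq0\}.$$
By restriction of automorphisms, $A^r\subseteq B^r$ for every extension $B/A$ of henselian fields. Ramification theory gives the following.

* The group $\operatorname{Gal}(A^{\rm sep}/A^r)$ is pro-$p$, and trivial if $p=1$.
* The residue field of $A^r$ is $(Av)^{\rm sep}$. Its value group is the prime-to-$p$ divisible hull of $vA$.
* A finite extension $N/A$ lies in $A^r$ if and only if $[N:A]=(vN:vA)[Nv:Av]$, the index $(vN:vA)$ is prime to $p$, and $Nv/Av$ is separable.

Hence a henselian field $K$ is tame if and only if $K^r=K^{\rm alg}$. If $K$ is separably tame, then $K^r=K^{\rm sep}$, and $\tilde K$ is a tame field that is immediate over $K$.

Tameness and separable tameness are first-order properties. Indeed, the extensions of degree $d$ of a henselian field are uniformly interpretable in it, with valuation $\frac1d\,v\circ\mathrm{Norm}$.

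**(F4) Separability.** An extension $B/A$ is separable if and only if $A$ and $B^p$ are linearly disjoint over $A^p$. Equivalently, some (or every) $p$-basis of $A$ is $p$-independent in $B$. A $p$-basis remains a $p$-basis in a separable algebraic extension.

Let $p>1$ and let $B/A$ be finitely generated and separable. If $C$ is a $p$-basis of $A$ and $C\sqcup x$ is a $p$-basis of $B$, then $x$ is a separating transcendence basis of $B/A$.

**(F5) Lambda functions.** If $B/A$ is separable, then by linear disjointness the lambda functions of $B$ restrict to those of $A$.

Conversely, if $A$ is closed under the lambda functions of $B$, then $B/A$ is separable. Otherwise take a shortest tuple $(b,a)$ that is $p$-independent in $A$ but not in $B$. Then $b$ is $p$-independent in $B$ and $a\in B^p(b)$. So $a=\sum b^I\lambda_I(a,b)^p\in A^p(b)$, a contradiction.

## 3. Three elementary lemmas

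**Lemma 1.** *Let $K$ be henselian and $F/K$ immediate, and extend $v$ to $F^{\rm alg}$. For $x\in F$ and $a\in K^r$ there is $b\in K$ with $v(x-b)\ge v(x-a)$.*

*Proof.* By (F3), $K(a)/K$ has a standard basis $b_0=1,b_1,\dots,b_m$. This family is also standard over $F$. Write $a=\sum a_ib_i$ with $a_i\in K$. Then $v(x-a)\le v(x-a_0)$ by (F1). ∎

**Lemma 2.** *A nontrivially valued separably tame field $M$ is dense in $\tilde M$.*

*Proof.* Let $x\in\tilde M\setminus M$, with $x^q\in M$ for a power $q$ of $p$. For $0\ne\delta\in O_M$, let $a\in M^{\rm sep}=M^r$ be a root of the separable polynomial $Y^q-\delta Y-x^q$. Then $va\ge\min(0,vx)$ and $(a-x)^q=\delta a$. So $v(x-a)$ becomes arbitrarily large as $v\delta$ grows. Apply Lemma 1. ∎

**Lemma 3.** *Let $A$ be a relatively algebraically closed subfield of a tame field $L$, with $Lv/Av$ algebraic. Then $Av=Lv$, the group $vL/vA$ is torsion-free, and $A$ is tame.*

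*Proof.* The field $A$ is henselian and perfect. So $Lv/Av$ is separable, and Hensel's lemma lifts each element of $Lv$ to an element of $L$ algebraic over $A$. Thus $Av=Lv$.

Suppose that $a\in L^\times$ and $\ell\,va\in vA$ for a prime $\ell$. If $\ell=p$, then $va\in vA$ because $A$ is perfect. Otherwise choose $b\in A$ such that $b/a^\ell$ has residue $1$. By Hensel's lemma $b$ has an $\ell$-th root in $L$. This root lies in $A$ and has value $va$.

Finally, let $N/A^r$ be finite. Its degree is a power of $p$. Since $L/A$ is regular, $[N:A^r]=[LN:LA^r]$. The field $LA^r$ is tame and has algebraically closed residue field, so this degree is prime to $p$ by (F3). Hence $N=A^r$, and $A$ is tame. ∎

## 4. Abhyankar extensions

The next lemma is a case of the Tsen–Lang theorem [L]. We include the usual proof.

**Lemma 4.** *Let $R$ have transcendence degree $n$ over an algebraically closed field $\Omega$. Every form of degree $p$ in $p^n+1$ variables over $R$ has a nontrivial zero in $R$.*

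*Proof.* Let $t_1,\dots,t_n$ be a transcendence basis. The coefficients of the form generate a finite extension of $\Omega(t)$, say with basis $w_1,\dots,w_d$. For each variable substitute an expression $\sum_j u_j(t)w_j$, where the $u_j$ are polynomials of degree less than $m$ in each $t_i$, with unknown coefficients in $\Omega$. There are $d(p^n+1)m^n$ unknowns.

Expand in the basis $(w_j)$ and clear denominators. The vanishing of the form becomes at most $d(pm+c)^n$ homogeneous equations over $\Omega$, with $c$ independent of $m$. For large $m$ there are more unknowns than equations, so there is a nontrivial solution. ∎

**Lemma 5.** *Let $E$ be a henselian extension of a tame field $K$, of finite transcendence degree $n$. Suppose that*
$$(vE:p\,vE)\,[Ev:(Ev)^p]=p^n.$$
*Then $E$ has no proper immediate algebraic extension.*

*Proof.* Let $E'/E$ be immediate and algebraic. Put $R=E^r$ and $R'=(E')^r$. By (F3), $R'/R$ is immediate and $K^{\rm alg}\subseteq R$. It suffices to show that $R'=R$, because a finite immediate extension of $E$ inside $E^r$ has degree $1$.

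Suppose that $R'\ne R$. Then $p>1$. Since $\operatorname{Gal}(R^{\rm sep}/R)$ is pro-$p$, the field $R'$ contains an extension of $R$ of degree $p$ that is purely inseparable or cyclic. So there are $y\in R'\setminus R$ and $\varepsilon\in\{0,1\}$ with
$$f:=y^p-\varepsilon y\in R.$$

By hypothesis $E$ contains a family $b_0=1,b_1,\dots,b_{p^n-1}$ that is standard over $E^p$. It remains standard over $(R')^p$, because $vR'/vE$ has no $p$-torsion and $R'v/Ev$ is separable. By Lemma 4, the form
$$\sum_{i<p^n}b_iU_i^p-\varepsilon\,U_0T^{p-1}-fT^p$$
has a nontrivial zero in $R$. At this zero $T\ne0$, since the $b_i$ are linearly independent over $R^p$. Scaling to $T=1$ gives $u_i\in R$ with $f=\sum b_iu_i^p-\varepsilon u_0$.

Put $z=u_0-y$. Then $z\notin R$ and
$$z^p+\sum_{i\ge1}b_iu_i^p=\varepsilon z.$$
As $(b_i)$ is standard over $(R')^p$, we get $v(\varepsilon z)\le p\,vz<\infty$. This forces $\varepsilon=1$ and $vz\ge0$. So $z$ is a root of $Z^p-Z-g$ for some $g\in O_R$. This polynomial splits in $R$ by Hensel's lemma, since $Rv$ is separably closed. Thus $z\in R$, a contradiction. ∎

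Call $F/K$ an *Abhyankar extension* if $F$ is finite over $K(x,y)$ for some finite Abhyankar family $(x,y)$. In that case $vF/vK$ is finitely generated of rank $|x|$, and $Fv/Kv$ is finitely generated of transcendence degree $|y|$.

**Lemma 6.** *Let $K$ be tame, and let $F/K$ be an Abhyankar extension with $vF/vK$ torsion-free. Let $M\supseteq K$ be henselian. Any embeddings $\rho:vF\to vM$ over $vK$ and $\sigma:Fv\to Mv$ over $Kv$ are induced by a valued field embedding $F\to M$ over $K$.*

*Proof.* The group $vF/vK$ is free and $Kv$ is perfect. So we can choose the Abhyankar family $(x,y)$, a transcendence basis of $F/K$, such that
$$vF=vK\oplus\bigoplus\mathbb Z\,vx_i,\qquad Fv=Kv(\bar y,\zeta),$$
with $\zeta$ separable algebraic over $Kv(\bar y)$. Lift the minimal polynomial of $\zeta$ to a monic polynomial $g$ over $O_{K(y)}$. Then $g$ is irreducible and has a root $z\in F^h$ with residue $\zeta$.

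The field $F^h$ is immediate and algebraic over $E=K(x,y,z)^h$. Also $(vE:p\,vE)=p^{|x|}$ and $[Ev:(Ev)^p]=p^{|y|}$. By Lemma 5, $F^h=E$.

Choose $x'$ in $M$ with values $\rho(vx)$, and $y'$ in $M$ with residues $\sigma\bar y$. By (F1), $y\mapsto y'$ defines a valued field embedding of $K(y)$. By Hensel's lemma, the image of $g$ has a root $z'\in M$ with residue $\sigma\zeta$.

The monomials $x^Iz^j$ with $j<\deg g$ are standard over $K(y)$, and the corresponding monomials in $x',z'$ are standard over $K(y')$. Hence $(x,y,z)\mapsto(x',y',z')$ defines a valued field embedding of $K(x,y,z)$ that induces $\rho$ and $\sigma$. It extends to the henselization $E$, which contains $F$. ∎

## 5. Immediate extensions

**Proposition 7.** *If $L/K$ is an immediate extension of tame fields, then $K$ is existentially closed in $L$ as a valued field.*

*Proof.* An existential sentence has finitely many witnesses $a_1,\dots,a_m\in L$. By Lemma 3, the relative algebraic closure of each $K(a_1,\dots,a_i)$ in $L$ is tame. Existential closedness is transitive and can be tested on finitely generated subextensions. So it suffices to prove $K\preceq_\exists F$ when $K$ is tame and $F/K$ is immediate, finitely generated and of transcendence degree at most $1$. If $F/K$ is algebraic then $F=K$. We therefore assume that some $x\in F$ is transcendental over $K$.

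Let $(F^*,K^*)$ be an $|F|^+$-saturated elementary extension of the valued field $F$ with a predicate for $K$. Then $F^*/K^*$ is immediate and $K\preceq K^*$. In particular $K^*$ is tame and $vK^*/vK$ is torsion-free. It suffices to embed $F$ in $K^*$ over $K$.

*Step 1: a new value.* The set $\{v(x-b):b\in K\}$ has no largest element. Indeed, given $b$, there is $d\in K$ such that $(x-b)/d$ has residue $1$, and then $v(x-b-d)>v(x-b)$. By saturation there is $c\in K^*$ with
$$v(x-c)>v(x-b)\quad\text{for all }b\in K.\tag{1}$$
We have
$$v(x-c)\notin vK\cup\{\infty\}.\tag{2}$$
Otherwise elementarity would give $b\in K$ with $v(x-b)=v(x-c)$, contrary to (1).

*Step 2: a tame field $K'$ containing $c$, with no new values.* Extend $v$ to $(F^*)^{\rm alg}$. For every $a\in K^{\rm alg}=K^r$, Lemma 1 and (1) give $v(x-c)>v(x-a)$. Hence $v(c-a)=v(x-a)$. Factoring into linear factors, we get $v(g(c))=v(g(x))\in vK$ for every nonzero $g\in K[X]$. Thus $vK(c)=vK$.

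Let $T\subseteq O_{K^*}$ lift a transcendence basis of $K^*v$ over $K(c)v$. Let $K'$ be the relative algebraic closure of $K(c,T)$ in $K^*$. By Lemma 3, $K'$ is tame. By (F1), $vK(c,T)=vK$. So $vK'/vK$ is a torsion subgroup of $vK^*/vK$, and therefore $vK'=vK$.

*Step 3: change of base.* The compositum $F'=FK'\subseteq F^*$ is finite over $K'(x)=K'(x-c)$. Since $F^*/K^*$ is immediate,
$$vF'\subseteq vK^*,\qquad F'v\subseteq K^*v.$$
In particular $vF'/vK'$ is torsion-free. By (2), $v(x-c)$ has infinite order modulo $vK'$. So $F'/K'$ is an Abhyankar extension.

Apply Lemma 6 over $K'$, with $M=K^*$ and with the two displayed inclusions as $\rho$ and $\sigma$. It embeds $F'$ in $K^*$ over $K'$, and hence $F$ in $K^*$ over $K$. ∎

## 6. The embedding theorem

**Theorem 8.** *Let $L/K$ and $M/K$ be separable extensions of separably tame fields. Suppose that $vL/vK$ is torsion-free, $e(L)\le e(M)$, and $M$ is $|L|^+$-saturated. Then any embeddings $\rho:vL\to vM$ over $vK$ and $\sigma:Lv\to Mv$ over $Kv$ are induced by a valued field embedding $\iota:L\to M$ over $K$ such that $M/\iota L$ is separable.*

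*Proof.* Extend a $p$-basis $C$ of $K$ to a $p$-basis $C\sqcup B$ of $L$. Let $S\subseteq L$, $C_0\subseteq C$ and $B_0\subseteq B\cap S$ be finite. We shall find a $K$-algebra homomorphism $\varphi:K[S]\to M$ such that

* **(a)** $v(\varphi s)=\rho(vs)$ and $\operatorname{res}(\varphi s)=\sigma(\operatorname{res}s)$ for all nonzero $s\in S$;
* **(b)** the tuple $(C_0,\varphi B_0)$ is $p$-independent in $M$.

This suffices. Saturation then gives a $K$-algebra homomorphism $\iota:L\to M$ that satisfies (a) on all of $L^\times$ and makes $(C,\iota B)$ $p$-independent in $M$. By (F4), $M/\iota L$ is separable.

*Step 1: for every finite $S$, some $\varphi:K[S]\to\tilde M$ satisfies (a).* The perfect hulls $\tilde K,\tilde L,\tilde M$ are tame, and they are immediate over $K,L,M$. Let $T$ be a maximal Abhyankar family in $\tilde L$ over $\tilde K$. Let $A$ be the relative algebraic closure of $\tilde K(T)$ in $\tilde L$. By maximality, $Lv/Av$ is algebraic and $vL/vA$ is torsion. So by Lemma 3, $A$ is tame and $\tilde L/A$ is immediate.

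The $K$-algebra $K[S]$ is finitely presented. Hence Proposition 7 gives a $K$-algebra homomorphism $\psi:K[S]\to A$ that preserves the values and residues of the elements of $S$. The set $\psi S$ is algebraic over $\tilde K(T_0)$ for some finite $T_0\subseteq T$. Lemma 6 embeds $\tilde K(T_0,\psi S)$ in $\tilde M$ over $\tilde K$, compatibly with $\rho$ and $\sigma$. Compose this embedding with $\psi$.

If $M$ is perfect, then $e(L)=0$, so (b) is vacuous and we are done. Assume now that $M$ is imperfect. Then $p>1$, and $v$ is nontrivial on $M$ because $Mv$ is perfect.

*Step 2: moving $\varphi$ into $M$.* Extend $C\sqcup B_0$ to a $p$-basis of $K(S)$. By (F4), this extends $B_0=\{x_1,\dots,x_m\}$ to a separating transcendence basis $x=(x_1,\dots,x_n)$ of $K(S)/K$. Write $K(S)=K(x,y)$ for a single element $y$. After scaling $y$, its monic minimal polynomial over $K(x)$ is $P(x,Y)$ with $P\in K[X,Y]$. Then $K[x,y]\cong K[X,Y]/(P)$ and $\partial_YP(x,y)\ne0$. Choose a nonzero $h\in K[X]$ with $S\subseteq K[x,y,1/h(x)]$.

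Apply Step 1 to
$$S\cup\{x_1,\dots,x_n,\ y,\ 1/h(x),\ \partial_YP(x,y)\}.$$
The image $(x',y')$ of $(x,y)$ is a zero of $P$ in $\tilde M$ at which $h$ and $\partial_YP$ do not vanish. Every sufficiently close zero $(x'',y'')$ of $P$ in $\tilde M$ defines a homomorphism on $K[x,y,1/h(x)]$. This homomorphism still satisfies (a), because $v$ and $\operatorname{res}$ are locally constant away from $0$. By (F2), there are open balls $U_j\ni x_j'$ in $\tilde M$ such that every $x''\in\prod U_j$ extends to such a zero.

By Lemma 2, each $U_j\cap M$ is a nonempty open subset of $M$. Choose $x_j''\in U_j\cap M$ successively, requiring for $j\le m$ that
$$x_j''\notin M^p(C_0,x_1'',\dots,x_{j-1}'').$$
This subfield is proper, since $|C_0|+j-1<e(L)\le e(M)$. The choice is possible because a proper subfield contains no nonempty open set. Indeed, a subfield containing one contains a neighbourhood of $0$, and hence contains every $a=(ad)/d$, taking $d\ne0$ small.

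As $C_0$ is $p$-independent in $M$, these choices give (b). Finally, $y''\in\tilde M$ is a simple root of $P(x'',Y)\in M[Y]$. It is both separable and purely inseparable over $M$, so $y''\in M$. Thus $(x,y)\mapsto(x'',y'')$ gives the required $\varphi$. ∎

## 7. Proofs of Theorem A and Corollary B

**Necessity in Theorem A.** The residue field and the value group are sorts of $\mathcal L$. For $n\ge1$, the condition $e\ge n$ is expressed by the existential sentence
$$\exists b_1\dots b_n\ \ \lambda_{(0,\dots,0)}(1,b)=1.$$
So the stated conditions are necessary in both parts.

**Reduction of the base.** By (F2), we may identify the henselizations of $K_0$ in $K_1$ and $K_2$. Call this field $K$. It is separably defectless and has perfect residue field. Its value group is $p$-divisible, because $vK_1$ is $p$-divisible and $vK_1/vK$ is torsion-free. So $K$ is separably tame. Both $K_i/K$ are separable by (F4). Fix an infinite cardinal $\kappa\ge|\mathcal L|+|K_1|$.

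**Sufficiency in (I).** Let $M\succeq K_2$ be $\kappa^+$-saturated. By the hypotheses and saturation, there are an $\mathcal L_k$-embedding $\sigma:K_1v\to Mv$ over $Kv$ and an $\mathcal L_\Gamma$-embedding $\rho:vK_1\to vM$ over $vK$. Theorem 8 gives a separable embedding $\iota:K_1\to M$ over $K$ that induces them. By (F5), $(\iota,\sigma,\rho)$ is an $\mathcal L$-embedding. Hence $K_1\Rrightarrow_{K_0}K_2$.

**Sufficiency in (II).** Replace $K_1$ and $K_2$ by $\kappa^+$-saturated elementary extensions. This preserves the hypotheses. Let $\mathcal I$ be the set of valued field isomorphisms $f:A_1\to A_2$ over $K$ such that

1. $A_i$ is a separably tame subfield of $K_i$ of size at most $\kappa$, and $K_i/A_i$ is separable;
2. the induced maps $A_1v\to A_2v$ and $vA_1\to vA_2$ are partial elementary maps from $K_1v$ to $K_2v$ and from $vK_1$ to $vK_2$;
3. $vK_1/vA_1$ is torsion-free.

By condition 2, an element of $vA_1$ is divisible by $n$ in $vK_1$ exactly when its image is divisible by $n$ in $vK_2$. So condition 3 is equivalent to its analogue for $A_2$, and the definition is symmetric. The identity of $K$ belongs to $\mathcal I$.

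Each $f\in\mathcal I$, together with its induced maps, preserves atomic $\mathcal L$-formulas and their negations. On the field sort this follows from (F5). On the other two sorts it follows from condition 2.

Let $f\in\mathcal I$, and let $a$ be an element of any sort of $K_1$. Choose $L\preceq K_1$ of size at most $\kappa$ containing $A_1$ and $a$. Then $L$ is separably tame, $K_1/L$ is separable, $vK_1/vL$ is torsion-free, and $e(L)=e(K_2)$. By saturation, the maps in condition 2 extend to partial elementary maps $\sigma$ on $Lv$ and $\rho$ on $vL$.

Identify $A_1$ with $A_2$ through $f$, and apply Theorem 8 to $L$ and $K_2$ over this field. We obtain an extension of $f$ to $L$ that belongs to $\mathcal I$. By symmetry, $\mathcal I$ is a back-and-forth system. Hence $K_1\equiv_KK_2$. ∎

**Proof of Corollary B.** For $\equiv$ and $\equiv_\exists$, either side of the equivalence implies that the characteristics agree. Take for $K_0$ the trivially valued prime field. Apply (II) for $\equiv$, and apply (I) in both directions for $\equiv_\exists$.

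For $\preceq$ and $\preceq_\exists$, the extension $K_2/K_1$ is separable by (F5), so $e(K_1)\le e(K_2)$. Either side of the equivalence implies $vK_1\preceq_\exists vK_2$, so $vK_2/vK_1$ is torsion-free. Apply (II), respectively (I), to the pair $(K_2,K_1)$ over the base $K_1$. ∎

## References

[A] S. Anscombe, *On Lambda functions in henselian and separably tame valued fields*, arXiv:2505.07518.

[DHLY] A. Ducros, E. Hrushovski, F. Loeser, J. Ye, *Tropical functions on a skeleton*, J. Éc. polytech. Math. 11 (2024).

[DL] A. Ducros, F. Loeser, *Nash structure of curves over a valued field and tame henselian rationality*, arXiv:2608.00659.

[En] O. Endler, *Valuation Theory*, Springer, 1972.

[EP] A. J. Engler, A. Prestel, *Valued Fields*, Springer, 2005.

[KK] H. Knaf, F.-V. Kuhlmann, *Abhyankar places admit local uniformization in any characteristic*, Ann. Sci. École Norm. Sup. 38 (2005).

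[K01] F.-V. Kuhlmann, *Elementary properties of power series fields over finite fields*, J. Symbolic Logic 66 (2001).

[K10] F.-V. Kuhlmann, *Elimination of ramification I: The generalized stability theorem*, Trans. Amer. Math. Soc. 362 (2010).

[K16] F.-V. Kuhlmann, *The algebra and model theory of tame valued fields*, J. Reine Angew. Math. 719 (2016).

[K19] F.-V. Kuhlmann, *Elimination of ramification II: Henselian rationality*, Israel J. Math. 234 (2019).

[KP] F.-V. Kuhlmann, K. Pal, *The model theory of separably tame valued fields*, J. Algebra 447 (2016).

[KV] F.-V. Kuhlmann, I. Vlahu, *The relative approximation degree in valued function fields*, Math. Z. 276 (2014).

[L] S. Lang, *On quasi algebraic closure*, Ann. of Math. 55 (1952).

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[PZ] A. Prestel, M. Ziegler, *Model theoretic methods in the theory of topological fields*, J. Reine Angew. Math. 299/300 (1978).
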